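\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\tr}{\operatorname{tr}}

\title{Large arcs in Desarguesian planes of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for odd $q$, the largest subset of $\PG(2,q)$ with at most $r$
points on each line has $rq+o(q^{3/2})$ points, uniformly in $r$. Hence
optimal linear codes of dimension three lie within $o(\sqrt q)$ of the
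Griesmer bound. We deduce this from a determination of all the limiting
distributions of the intersection numbers of dense point sets: the mean and
the variance impose the only restrictions.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime power. A set of $n$ points in the projective plane
$\PG(2,q)$ is called an $(n,r)$-arc if no line contains more than $r$ of them,
and the largest possible $n$ is denoted by $m_r(2,q)$. Estimating this number
is one of the oldest problems in finite geometry; see \cite{BH} for a survey.
By looking at the lines through one point of the arc, Barlotti \cite{Barlotti}
showed in 1956 that
\begin{equation}\label{eq:barlotti}
m_r(2,q)\le (r-1)q+r .
\end{equation}
For $1\le r\le q$, the problem is therefore to estimate the nonnegative
quantity
\[
\delta_r(q)=r-\frac{m_r(2,q)}{q},
\]
which we call the deficiency.

Denniston \cite{Denniston} proved that equality holds in \eqref{eq:barlotti}
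when $q$ is even and $r\mid q$. When $q$ is odd, Ball, Blokhuis and Mazzocca
\cite{BBM} proved that it never holds for $1<r<q$. The deficiency is still
bounded for some special $r$. Conics show this for $r=(q+1)/2$ and
$r=(q+3)/2$, and Mason \cite{Mason} treated the case where $q-r$ divides $q$.
For a general $r$ comparable to $q$, the known constructions lose much more.
Random sets give $\delta_r(q)\ll\sqrt{q\log q}$, and Spencer's method for
coloring the plane \cite{Spencer} removes the logarithm. If $q$ is a square,
one can delete $q+1-r$ disjoint Baer subplanes, which again leaves a
deficiency of order $\sqrt q$.

This order has a simple explanation. Write $N=q^2+q+1$ for the number of
points, which is also the number of lines. For a point set $S$ and a line
$\ell$, put
\[
D_S(\ell)=\frac1{\sqrt q}\Big(|S\cap\ell|-\frac{(q+1)|S|}{N}\Big).
\]
Counting the points and the pairs of points of $S$ on each line gives
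\begin{equation}\label{eq:moments}
\frac1N\sum_\ell D_S(\ell)=0,\qquad
\frac1N\sum_\ell D_S(\ell)^2=\frac{|S|}N\Big(1-\frac{|S|}N\Big).
\end{equation}
So if the density of $S$ is bounded away from $0$ and $1$, its intersection
numbers have standard deviation of order $\sqrt q$. A deficiency of smaller
order requires all the large deviations to lie below the mean. We show that
this can always be arranged.

\begin{theorem}\label{thm:arcs}
As $q\to\infty$ through odd prime powers,
\[
m_r(2,q)=rq+o(q^{3/2})
\]
uniformly for $1\le r\le q$.
\end{theorem}

Taking complements, we see that the smallest set meeting every line in at
least $t$ points has size $tq+o(q^{3/2})$, uniformly for $1\le t\le q$.

There is also a consequence for codes. Let $n_q(3,d)$ be the least length of a
linear code over $\F_q$ with dimension $3$ and minimum distance at least $d$.
The Griesmer bound states that $n_q(3,d)\ge g_q(d)$, where
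$g_q(d)=d+\lceil d/q\rceil+\lceil d/q^2\rceil$. Ball has asked whether the
difference is always bounded, or at most logarithmic in $q$ (see \cite{LR}).
Landjev and Rousseva \cite{LR} proved a logarithmic bound for even $q$. For
odd $q$ we know of no earlier bound of smaller order than $\sqrt q$.

\begin{corollary}\label{cor:codes}
As $q\to\infty$ through odd prime powers,
\[
\max_{d\ge1}\big(n_q(3,d)-g_q(d)\big)=o(\sqrt q).
\]
\end{corollary}

\begin{remark}
This falls short of answering Ball's question. We do not determine the true
order of the deficiency, and we give no explicit rate for the terms $o(\cdot)$.
\end{remark}

What we can settle completely is the behavior of the intersection numbers at
the scale $\sqrt q$. At that scale, \eqref{eq:moments} is the only constraint
on them.

\begin{theorem}\label{thm:law}
Let $q\to\infty$ through odd prime powers, and let $0\le n_q\le N$ be integers
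with $n_q/N\to\alpha$. Let $Y$ be a bounded real random variable with mean $0$
and variance $\alpha(1-\alpha)$. Then there are sets $S_q\subseteq\PG(2,q)$
with $|S_q|=n_q$ such that
\[
\inf Y-o(1)\le D_{S_q}(\ell)\le\sup Y+o(1)
\]
uniformly over all lines $\ell$, and such that $D_{S_q}(\ell)$ converges in
distribution to $Y$ when $\ell$ is a uniformly random line.
\end{theorem}

\begin{corollary}\label{cor:all}
Fix $0<\alpha<1$, and consider sequences of sets $S_q\subseteq\PG(2,q)$ with
$q$ odd and $|S_q|/N\to\alpha$.
\begin{enumerate}
\item A probability measure on $\R$ is the limiting distribution of $D_{S_q}$
for some such sequence if and only if it has mean $0$ and variance at most
$\alpha(1-\alpha)$.
\item For $a,b>0$, some such sequence satisfies
$-a-o(1)\le D_{S_q}\le b+o(1)$ on all lines if and only if
$ab\ge\alpha(1-\alpha)$.
\end{enumerate}
\end{corollary}

The proof has three parts. In Section \ref{sec:primer} we find functions on
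the plane for which summation over lines acts as a Fourier multiplier whose
phases we can choose. In Section \ref{sec:round} we round a function whose
values are mostly near $0$ or $1$ to a set. In Section \ref{sec:linked} we
show that changing the phases of Fourier coefficients can turn any given
distribution of values into any other with the same mean and variance.

Schmidt \cite{Schmidt} combined control of the arguments of Gauss sums with
discrepancy theory to construct Boolean functions with small Fourier
transform. The plan of sampling an almost two-valued polynomial along
quadratic phases and then rounding appears in the recent construction of flat
Littlewood polynomials \cite{OpenAI}. Both works make a transform as flat as
possible, whereas for arcs we need it to be as lopsided as possible.

\section{A primer: functions built from parabolas}\label{sec:primer}

Let $q$ be a power of the odd prime $p$. Write $e(u)=e^{2\pi iu}$ and
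$\tr x=\operatorname{Tr}_{\F_q/\F_p}(x)/p\in\R/\Z$. Let $\G$ be either
$p^{-1}\Z/\Z$ or $\R/\Z$, and for $\phi\colon\G\to\R$ set
\[
(\Theta_q\phi)(u)=\frac1{\sqrt q}\sum_{x\in\F_q}\phi(u-\tr x^2).
\]
If $p\nmid k$, this operator multiplies $e(ku)$ by a normalized quadratic
Gauss sum, which is a fourth root of unity. It arises from the following
computation in the affine plane $\F_q^2$.

\begin{lemma}\label{lem:parabola}
Suppose that $\phi$ has sum zero on every coset of $p^{-1}\Z/\Z$ in $\G$. Let
$a,b\in\F_q$, with $a$ a nonzero square. Then the function
\[
(x,y)\mapsto\phi\big(\tr(a(y-x^2)+2bx)\big)
\]
has sum zero on each vertical line, and its sum on the line $y=2mx+c$ is
\[
\sqrt q\;(\Theta_q\phi)\big(\tr(a(c+m^2)+2bm)+\tr(b^2/a)\big).
\]
\end{lemma}

\begin{proof}
The first claim holds because $\tr(ay)$ is uniformly distributed on
$p^{-1}\Z/\Z$. For the second, use
\[
a(2mx+c-x^2)+2bx=-a(x-m-b/a)^2+a(c+m^2)+2bm+b^2/a
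\]
and take $\sqrt a\,(x-m-b/a)$ as the new variable.
\end{proof}

The shift $\tr(b^2/a)$ is not additive in $(a,b)$, and this will let us
prescribe many shifts at once. Call a sequence of odd prime powers
$q\to\infty$ \emph{regular} if it is of one of the following two kinds.
\begin{itemize}
\item[(I)] The prime $p$ is fixed, and $\Theta_q$ acts in the same way for
every $q$ on the space $W$ of real functions of mean zero on
$\G=p^{-1}\Z/\Z$.
\item[(II)] The prime $p$ tends to infinity, and $\Theta_q$ acts in the same
way for every $q$ on the span $W$ of $\cos2\pi u$ and $\sin2\pi u$. Here
$\G=\R/\Z$.
\end{itemize}
Every sequence of odd prime powers tending to infinity has a regular
subsequence. In both cases we write $\Theta$ for the common restriction of
$\Theta_q$ to $W$. It is orthogonal for the inner product of $L^2(\G)$, and it
commutes with translations.

We say that two functions $P,Q$ on $\G^\nu$ are \emph{linked} if
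\begin{equation}\label{eq:linked}
P(z)=\sum_{L\in\cL}\phi_L(L(z)),\qquad
Q(z)=\sum_{L\in\cL}(\Theta\phi_L)(L(z)+t_L),
\end{equation}
where $\phi_L\in W$, $t_L\in\G$, and $\cL$ is a finite set of nonzero,
pairwise nonproportional linear forms with integer coefficients. In case (I)
the last two conditions are understood modulo $p$. In case (II) they are
understood over $\mathbb Q$, so they hold modulo $p$ once $p$ is large.

\begin{lemma}\label{lem:choice}
Fix $\cL$ and $(t_L)$ as above. Along a regular sequence one can choose
$\xi,\xi'\in\F_q^\nu$ so that
\begin{itemize}
\item[(a)] for large $q$, every $L(\xi)$ with $L\in\cL$ is a nonzero square;
\item[(b)] $\tr\big(L(\xi')^2/L(\xi)\big)\to t_L$ for every $L\in\cL$;
\item[(c)] if $M$ is a fixed integer linear form that is not identically zero
on $\G^\nu$, then $M(\xi)\ne0$ for large $q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi$ be the quadratic character of $\F_q$. Weil's bound
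\cite[Theorem 5.41]{LN} gives $|\sum_u\chi(f(u))|\le(\deg f-1)\sqrt q$ for a
nonconstant squarefree polynomial $f$. For all but a proportion $O(1/q)$ of
the pairs $\xi_0,\xi_1\in\F_q^\nu$, the polynomials $L(\xi_0+u\xi_1)$ in $u$
have degree one and distinct roots. Hence, for every nonempty
$\cL'\subseteq\cL$, the average of $\chi(\prod_{L\in\cL'}L(\xi))$ over $\xi$
is $O(q^{-1/2})$. So a proportion $2^{-|\cL|}+o(1)$ of all $\xi$ satisfy (a).

Choose $\xi$ uniformly among these, and choose $\xi'$ uniformly and
independently. For a fixed $M$ as in (c), the probability that $M(\xi)=0$ is
$O(1/q)$. We claim that the vector of traces in (b) becomes equidistributed in
$\G^{\cL}$. A nontrivial character of this group is given by integers $m_L$
which, for large $q$, are not all divisible by $p$. Pick $L_0$ with
$p\nmid m_{L_0}$, and a standard basis vector $\mathbf e_j$ with
$p\nmid L_0(\mathbf e_j)$. The coefficient of $(\xi_j')^2$ in
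$\sum_Lm_LL(\xi')^2/L(\xi)$ is
\[
\sum_L\frac{m_LL(\mathbf e_j)^2}{L(\xi)} .
\]
This rational function of $\xi$ has a pole along $L_0=0$. It is therefore
nonzero, and it vanishes with probability $O(1/q)$. For every other $\xi$, the
average of the character over $\xi_j'$ has modulus $q^{-1/2}$. The claim
follows from Weyl's criterion.

Thus, for large $q$, we can satisfy (a), satisfy (b) to any given accuracy,
and satisfy (c) for any given finite list of forms. A diagonal choice
completes the proof.
\end{proof}

We need to keep track of both the distribution and the extreme values of a
function. If $X$ and $X'$ are bounded real random variables, we call $X'$ an
\emph{$\epsilon$-copy} of $X$ when
\[
\inf X-\epsilon\le X'\le\sup X+\epsilon
\qquad\text{and}\qquad
|\E h(X')-\E h(X)|\le\epsilon
\]
for every $1$-Lipschitz function $h$. A function on a finite set or on
$\G^\nu$ is regarded as a random variable under the uniform measure. An
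$\epsilon$-copy of an $\epsilon'$-copy is an $(\epsilon+\epsilon')$-copy.

\begin{proposition}\label{prop:plane}
Let $P$ and $Q$ be linked. Along the regular sequence there are real functions
$F_q$ on the points of $\PG(2,q)$, with sum zero, such that $F_q$ is an
$o(1)$-copy of $P$ and
\[
\ell\mapsto\frac1{\sqrt q}\sum_{w\in\ell}F_q(w)
\]
is an $o(1)$-copy of $Q$.
\end{proposition}

\begin{proof}
Take $\xi,\xi'$ from Lemma \ref{lem:choice}, and define
$\pi\colon\F_q^2\to\G^\nu$ by
\[
\pi(u,x)=\big(\tr(\xi_ju+2\xi_j'x)\big)_{j\le\nu}.
\]
By (c), the values of $\pi$ become equidistributed in $\G^\nu$. Put
$F_q(x,y)=P(\pi(y-x^2,x))$, and put $F_q=0$ on the line at infinity.

Apply Lemma \ref{lem:parabola} to each term of \eqref{eq:linked}, with
$a=L(\xi)$ and $b=L(\xi')$. The sum of $F_q$ on each vertical line is zero, so
its total sum is zero. By (b), we also have
\[
\frac1{\sqrt q}\sum_xF_q(x,2mx+c)=Q\big(\pi(c+m^2,m)\big)+o(1)
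\]
uniformly in $m$ and $c$. The maps $(x,y)\mapsto(y-x^2,x)$ and
$(m,c)\mapsto(c+m^2,m)$ are bijections of $\F_q^2$, so the two distributions
converge to those of $P$ and $Q$. The remaining $q+1$ points and $q+1$ lines
carry the value $0$. This lies between the infimum and the supremum of each of
$P$ and $Q$, because both have mean zero.
\end{proof}

\section{A rounding estimate}\label{sec:round}

To pass from functions to sets, we need a version of Spencer's theorem
\cite{Spencer} in which the error is small when little rounding remains to be
done. We use the following result. It is the main partial coloring lemma of
\cite{LM}, with the accuracy parameter sent to zero by compactness.

\begin{Theorem}[Lovett--Meka]
Let $v_1,\dots,v_m\in\R^u$ and $x_0\in[-1,1]^u$. Suppose that
$c_1,\dots,c_m\ge0$ satisfy $\sum_j\exp(-c_j^2/16)\le u/16$. Then there is
$x\in[-1,1]^u$, with at least $u/2$ coordinates equal to $\pm1$, such that
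$|\langle x-x_0,v_j\rangle|\le c_j\|v_j\|_2$ for all $j$.
\end{Theorem}

All implied constants in this section are absolute.

\begin{lemma}\label{lem:signs}
For every point set $U$ there is $\sigma\colon U\to\{\pm1\}$ such that
$\sum_{w\in U}\sigma(w)=O(1)$ and, for every line $\ell$,
\[
\sum_{w\in U\cap\ell}\sigma(w)\ll\Big(\frac{|U|}N\Big)^{1/4}\sqrt q+q^{1/3}.
\]
\end{lemma}

\begin{proof}
Start from the zero function on $U$. At a given stage, let $U'$ be the set of
points whose value is not yet $\pm1$, and suppose that $u=|U'|\ge288$. By
\eqref{eq:moments}, at most $u/36$ lines satisfy $D_{U'}(\ell)>6$.

Apply the theorem to the indicator vectors of the sets $U'\cap\ell$ and of
$U'$ itself. Use the threshold $0$ for $U'$ and for the exceptional lines, and
the threshold $4\sqrt{\log(32N/u)}$ for all other lines. The hypothesis holds
because $1+u/36+u/32\le u/16$. The total sum does not change, and each line
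sum changes by
\[
\ll\sqrt{\Big(\frac{qu}N+\sqrt q\Big)\log\frac{32N}u}
\ll\Big(\frac uN\Big)^{1/4}\sqrt q+q^{1/4}\sqrt{\log q}.
\]
Each stage at least halves $u$, so there are $O(\log q)$ stages and these
errors add up to the stated bound. Once $u<288$, we assign the remaining signs
arbitrarily.
\end{proof}

We now round one binary digit at a time, as in \cite{LSV}.

\begin{proposition}\label{prop:round}
Let $\beta$ be a function from the points of $\PG(2,q)$ to $[0,1]$ whose sum
is an integer $n$. Suppose that
$\sum_w\min(\beta(w),1-\beta(w))\le\gamma N$. Then there is a set $S$ of $n$
points such that, for every line $\ell$,
\[
|S\cap\ell|=\sum_{w\in\ell}\beta(w)+O\big(\gamma^{1/4}\sqrt q+q^{1/3}\big).
\]
\end{proposition}

\begin{proof}
First let $c$ be a function with values in $[0,1]$ and sum at most $\gamma N$.
Choose $J$ with $2^J\ge N$, and round $c$ down to multiples of $2^{-J}$. This
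changes every sum by at most $1$.

For $j=J,J-1,\dots,1$ in turn, let $U_j$ be the set on which the current
function is an odd multiple of $2^{-j}$. Add $2^{-j}\sigma$ on $U_j$, where
$\sigma$ comes from Lemma \ref{lem:signs}. Replacing $\sigma$ by $-\sigma$ if
necessary, we ensure that the total sum never increases. Hence
$|U_j|\le2^j\gamma N$ at every step. The final function takes values in
$\{0,1\}$ and vanishes wherever $c$ does. Its total sum differs from that of
$c$ by $O(1)$, and its line sums differ from those of $c$ by
\[
\ll1+\sum_{j\ge1}2^{-j}\big((2^j\gamma)^{1/4}\sqrt q+q^{1/3}\big)
\ll\gamma^{1/4}\sqrt q+q^{1/3}.
\]

Apply this to $\beta$ on the set where $\beta\le1/2$, and to $1-\beta$ on the
set where $\beta>1/2$. We obtain a set of $n+O(1)$ points with the required
intersections. Adding or removing $O(1)$ points completes the proof.
\end{proof}

\section{Linked functions with prescribed distributions}\label{sec:linked}

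Linked functions have mean zero and equal variances. In this section we show
that, up to a small error, their distributions are otherwise arbitrary.
Throughout, $X$ and $Y$ are bounded real random variables with mean zero and
the same variance $\sigma^2$.

We begin with finite groups. Let $s$ be any prime, possibly $2$, and identify
$s^{-1}\Z/\Z$ with $\F=\F_s$. Let $W$ be the space of real functions of mean
zero on $\F$, with the norm $\|\cdot\|$ given by the uniform probability
measure. Let $\Theta$ be any orthogonal map of $W$ that commutes with
translations. We define linked functions by \eqref{eq:linked}, as in case (I).
Implied constants may depend on $s$, $X$ and $Y$.

\begin{proposition}\label{prop:finite}
For every $\epsilon>0$ there are linked functions $P,Q$ on some space $\F^\nu$
that are $\epsilon$-copies of $X$ and $Y$ respectively.
\end{proposition}

The Fourier coefficients of a random function are nearly Gaussian, whatever
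the distribution of its values. Random models of $X$ and $Y$ therefore have
almost the same list of coefficients, although these are attached to different
frequencies. We first make this precise, and then we bring the frequencies
into agreement.

Let $k$ be large and $v=s^k$. Fix a set $\mathcal A$ of representatives for
the nonzero linear forms on $\F^k$ up to scalars, so that $|\mathcal A|\le v$.
Grouping the terms of the Fourier expansion of $f\colon\F^k\to\R$ gives
\[
f(x)=\bar f+\sum_{A\in\mathcal A}f_A(A(x)),\qquad
f_A=\frac1v\sum_xf(x)\,w_{A(x)}\in W .
\]
Here $\bar f$ is the mean of $f$, and $w_u=s\mathbf 1_{\{u\}}-1$. Given
functions $f^1,\dots,f^T$, we put $I=\{1,\dots,T\}\times\mathcal A$ and write
$f_i=(f^t)_A$ for $i=(t,A)\in I$.

\begin{lemma}\label{lem:match}
For large $k$ there are a power $T$ of $s$ and functions $f^1,\dots,f^T$ and
$g^1,\dots,g^T$ of mean zero on $\F^k$ with the following properties.
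\begin{enumerate}
\item As $k\to\infty$, the functions $(t,x)\mapsto f^t(x)$ and
$(t,x)\mapsto g^t(x)$ are $o(1)$-copies of $X$ and $Y$.
\item We have $\|f_i\|,\|g_i\|\le v^{-0.49}$ for all $i\in I$.
\item There are a set $I_0\subseteq I$ with $|I\setminus I_0|\ll Tv^{0.53}$
and an injection $\theta\colon I_0\to I$ such that $g_{\theta(i)}=\Theta f_i$
for all $i\in I_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau=v^{-0.01}$ and $f(x)=X_x+\tau Z_x$. Here the $X_x$ have the law of
$X$, the $Z_x$ are standard Gaussians, and all of them are independent. Define
$g$ from $Y$ in the same way. For $\phi\in W$ we have
$\langle w_u,\phi\rangle=\phi(u)$, and so
$v^{-1}\sum_x\langle w_{A(x)},\phi\rangle^2=\|\phi\|^2$. Therefore
\[
\sqrt v\,f_A=\frac1{\sqrt v}\sum_xX_xw_{A(x)}+\tau G,
\]
where $G$ is a standard Gaussian vector in $W$, independent of the $X_x$.

We use Lindeberg's replacement argument. For a measurable
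$h\colon W\to[0,1]$, the function $\phi\mapsto\E h(\phi+\tau G)$ has third
derivatives $O(\tau^{-3})$. By Taylor's theorem, replacing one $X_x$ by a
Gaussian with the same mean and variance changes $\E h(\sqrt vf_A)$ by
$O(v^{-3/2}\tau^{-3})$. So the law of $\sqrt vf_A$ is within $O(v^{-0.47})$,
in total variation, of the law of $\sqrt{\sigma^2+\tau^2}\,G$. The same is
true of $\sqrt vg_A$. Since the Gaussian law is invariant under $\Theta$, the
laws of $\Theta f_A$ and $g_A$ are within $O(v^{-0.47})$ of each other.

By Hoeffding's inequality and the Gaussian tail bound, with probability
$1-O(1/v)$ we have
\[
\max_x|\tau Z_x|\le v^{-0.005},\qquad
|\bar f|\le v^{-0.49},\qquad
\max_A\|f_A\|\le v^{-0.49}.
\]
Condition $f$ on this event, and condition $g$ on the corresponding event.
This changes their laws by $O(1/v)$ in total variation.

Now take $T$ independent samples of each conditioned function. Divide the ball
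of radius $v^{-0.49}$ in $W$ into finitely many cells $C$ of diameter at most
$v^{-2}$. By the law of large numbers, if $T$ is a sufficiently large power of
$s$, then some outcome satisfies (1), (2) and
\[
\sum_C\big|\#\{i:\Theta f_i\in C\}-\#\{i:g_i\in C\}\big|\ll Tv^{0.53}.
\]
Matching as many indices as possible within each cell gives $I_0$ and
$\theta$, with $\|g_{\theta(i)}-\Theta f_i\|\le v^{-2}$. Finally, subtract the
mean from each function, and replace each component $g_{\theta(i)}$ by
$\Theta f_i$. This changes all values by $O(v^{-0.49})$, preserves (2), and
gives (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Take the functions from Lemma \ref{lem:match}.

\emph{Choosing the frequencies.} For each $t\le T$, introduce two $k$-tuples
of indeterminates $\mathbf x_t$ and $\mathbf y_t$. We work in the field of
rational functions over $\F$ in all these variables. For $i=(t,A)$, put
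$a_i=A(\mathbf x_t)$ and $b_i=A(\mathbf y_t)$. These $2|I|$ polynomials are
irreducible and pairwise nonproportional. For
$\mathbf m\in\{1,\dots,v\}^{I_0}$, set
\[
\lambda_{\mathbf m}=\prod_{i\in I_0}\big(a_i/b_{\theta(i)}\big)^{m_i}.
\]

By unique factorization, the elements $\lambda_{\mathbf m}a_i$ are pairwise
nonproportional: the exponents of the $b_j$ determine $\mathbf m$, and then
$i$ is determined. The same holds for the elements $\lambda_{\mathbf m}b_i$.
Suppose that $\lambda_{\mathbf m}a_i$ is proportional to
$\lambda_{\mathbf m'}b_{i'}$. Comparing the exponents of the $a_j$ shows that
$i\in I_0$ and that $\mathbf m'$ is obtained from $\mathbf m$ by adding $1$ to
$m_i$. It follows that $i'=\theta(i)$. Conversely, under these conditions,
\begin{equation}\label{eq:pair}
\lambda_{\mathbf m}a_i=\lambda_{\mathbf m'}b_{\theta(i)}.
\end{equation}

Let $V$ be the dual of the $\F$-span of all the $\lambda_{\mathbf m}a_i$ and
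$\lambda_{\mathbf m}b_i$, and regard these elements as linear forms on $V$.
Let $\Omega$ be the set of pairs $\omega=(t,\mathbf m)$. Its size is a power
of $s$. For $z\in V$, define
\[
P_\omega(z)=\sum_{i\in\{t\}\times\mathcal A}
f_i\big((\lambda_{\mathbf m}a_i)(z)\big),\qquad
Q_\omega(z)=\sum_{i\in\{t\}\times\mathcal A}
g_i\big((\lambda_{\mathbf m}b_i)(z)\big).
\]
The $k$ entries of $\lambda_{\mathbf m}\mathbf x_t$ are linearly independent
over $\F$. So $P_\omega$ is the composition of $f^t$ with a linear surjection
$V\to\F^k$, and likewise for $Q_\omega$ and $g^t$. In particular,
$(z,\omega)\mapsto P_\omega(z)$ and $(z,\omega)\mapsto Q_\omega(z)$ are
$o(1)$-copies of $X$ and $Y$.

Call a term of some $P_\omega$ or $Q_\omega$ \emph{paired} if its linear form
occurs in an identity \eqref{eq:pair}. The two terms that share such a form
$\kappa$ are $\phi(\kappa(z))$ and $(\Theta\phi)(\kappa(z))$, with
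$\phi=f_i$. On each side, the number of unpaired terms is at most
\[
v^{|I_0|}\,|I\setminus I_0|+v^{|I_0|-1}\,|I_0|\ll|\Omega|\,v^{0.53}.
\]

\emph{Supplying the missing terms.} For each $\omega$, divide the unpaired
terms of $Q_\omega$ into as few groups as possible, each with at most
$v^{0.6}$ terms. For large $k$ there are at most $2|\Omega|$ groups in all.
Given a group with terms $\psi_j(\kappa_j(z))$, consider
\begin{equation}\label{eq:extra}
\sum_j(\Theta^{-1}\psi_j)\big(\kappa_j(z)-u_j\big),
\end{equation}
where the $u_j$ are independent and uniform in $\F$. For fixed $z$, the
summands are independent, have mean zero, and are $O(v^{-0.49})$. By
Hoeffding's inequality, the sum exceeds $v^{-0.1}$ in modulus with probability
at most $2\exp(-cv^{0.18})$, for some $c>0$. The forms $\kappa_j$ all come
from one $Q_\omega$, so the sum depends on $z$ only through its image in
$\F^k$, which has $v$ possible values. We may therefore fix the $u_j$ so that
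\eqref{eq:extra} has modulus at most $v^{-0.1}$ for all $z$.

Add each function \eqref{eq:extra} to one of the $P_\omega$, giving at most
two to each $\omega$. Treat the unpaired terms of the original $P_\omega$ in
the same way, with $\Theta$ in place of $\Theta^{-1}$, and add the results to
the $Q_\omega$. All values change by at most $2v^{-0.1}$.

We now have a set $\mathcal K$ of nonzero, pairwise nonproportional forms on
$V$ with the following property. Each $\kappa\in\mathcal K$ contributes a term
$\phi_\kappa(\kappa(z))$ to exactly one function $P_{\omega(\kappa)}$, and a
term $(\Theta\phi_\kappa)(\kappa(z)+u_\kappa)$ to exactly one function
$Q_{\omega'(\kappa)}$. There are no other terms.

\emph{Assembling the functions.} We finish with a device from McFarland's
construction of difference sets \cite{McFarland}. Identify $\Omega$ with a
space $\F^n$, and put $P(z,\omega)=P_\omega(z)$ and
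$Q(z,\omega)=Q_\omega(z)$. For large $k$, these are $\epsilon$-copies of $X$
and $Y$. Every $\phi\in W$ satisfies
\[
\mathbf 1_{\omega=\omega_0}\,\phi(u)
=\frac1{|\Omega|}\sum_{\eta\in\F^n}\phi\big(u+\eta\cdot(\omega-\omega_0)\big).
\]
Hence \eqref{eq:linked} holds with one form
$L(z,\omega)=\kappa(z)+\eta\cdot\omega$ for each
$(\kappa,\eta)\in\mathcal K\times\F^n$, and with
\[
\phi_L(u)=\frac{\phi_\kappa(u-\eta\cdot\omega(\kappa))}{|\Omega|},\qquad
t_L=u_\kappa+\eta\cdot\big(\omega(\kappa)-\omega'(\kappa)\big).
\]
These forms are nonzero and pairwise nonproportional, so $P$ and $Q$ are
linked.
\end{proof}

Taking $s=p$ deals with case (I). For case (II) we start from $s=2$ and pass
to a torus.

\begin{proposition}\label{prop:torus}
In case \textup{(II)}, for every $\epsilon>0$ there are linked functions $P,Q$
on some torus $(\R/\Z)^\nu$ that are $\epsilon$-copies of $X$ and $Y$.
\end{proposition}

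\begin{proof}
Apply Proposition \ref{prop:finite} with $s=2$ and $\Theta$ the identity. In
multiplicative notation, it gives multilinear polynomials without constant
term,
\[
P_0(z)=\sum_Jc_J\prod_{i\in J}z_i,\qquad
Q_0(z)=\sum_J\pm c_J\prod_{i\in J}z_i,
\]
whose restrictions to a cube $\{\pm1\}^n$ are $(\epsilon/3)$-copies of $X$ and
$Y$. By multilinearity, their extreme values on $[-1,1]^n$ are attained at
vertices.

Let $\rho(u)=\operatorname{sgn}\cos2\pi u$, and let $\rho_K$ be its $K$th
Fej\'er mean. This is an even real trigonometric polynomial with only odd
frequencies, and $|\rho_K|\le1$. For odd $t\ge1$, the part of $\rho$ with
frequencies divisible by $t$ is $\pm\rho(tu)/t$. The corresponding part of
$\rho_K$ is therefore bounded by $1/t$. Substitute
\[
z_i=\prod_{j=1}^R\rho_K(u_{ij})
\]
in $P_0$ and $Q_0$, and call the resulting functions on $(\R/\Z)^{nR}$
$P_1$ and $Q_1$. Different monomials $\prod_{i\in J}z_i$ have disjoint sets of
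frequencies. So the Fourier coefficients of $P_1$ and $Q_1$ are real and agree
up to sign.

Call a frequency imprimitive if its coordinates have a common factor greater
than $1$. By M\"obius inversion, the imprimitive frequencies contribute at
most $\sum_{t\ge3}t^{-R}$ in modulus to each monomial. Choose $R$ so that
$\sum_J|c_J|\sum_{t\ge3}t^{-R}\le\epsilon/3$. As $K\to\infty$, the $z_i$
converge in $L^1$ to independent uniform signs. So for large $K$, the
functions $P_1$ and $Q_1$ are $(2\epsilon/3)$-copies of $X$ and $Y$.

Deleting the imprimitive frequencies leaves $\epsilon$-copies of the form
\[
P=\sum_{L\in\cL}c_L\cos2\pi L,\qquad Q=\sum_{L\in\cL}\pm c_L\cos2\pi L,
\]
where $\cL$ contains one form from each pair $\pm L$ of remaining frequencies.
These forms are primitive, and hence pairwise nonproportional. In case (II),
both $\Theta$ and multiplication by $-1$ act on $W$ as translations. So $P$
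and $Q$ are linked.
\end{proof}

\section{A lower bound for $m_r(2,q)$}

We now combine the three ingredients. We prove the theorem on distributions
first, and then specialize it.

\begin{proof}[Proof of Theorem \ref{thm:law}]
We must find sets $S_q$ of size $n_q$ for which $D_{S_q}$ is an $o(1)$-copy of
$Y$. If $\alpha\in\{0,1\}$, then $Y=0$, and it is enough to apply Proposition
\ref{prop:round} to the constant function $n_q/N$.

Suppose that $0<\alpha<1$. If the theorem fails, then for some $\epsilon_0>0$
there is a regular sequence along which no set $S$ of size $n_q$ makes $D_S$
an $\epsilon_0$-copy of $Y$. Let $X$ take the value $1-\alpha$ with
probability $\alpha$, and the value $-\alpha$ otherwise. Then $X$ and $Y$ have
mean zero and the same variance.

Fix a small $\epsilon>0$. Proposition \ref{prop:finite} or Proposition
\ref{prop:torus} gives linked $\epsilon$-copies of $X$ and $Y$, and
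Proposition \ref{prop:plane} then gives functions $F_q$. Put
\[
\beta=\frac{n_q}N+\kappa F_q,\qquad
\kappa=1-\frac{2\epsilon}{\min(\alpha,1-\alpha)}.
\]
We have $\kappa(\alpha+\epsilon)\le\alpha-\epsilon$ and
$\kappa(1-\alpha+\epsilon)\le1-\alpha-\epsilon$. Hence $0\le\beta\le1$ for
large $q$. The sum of $\beta$ is $n_q$. Moreover, for large $q$ the function
$\beta$ is an $O(\epsilon)$-copy of $\alpha+X$, which takes only the values
$0$ and $1$. So the mean of $\min(\beta,1-\beta)$ is $O(\epsilon)$. Here and
below, the implied constants depend only on $\alpha$ and $Y$.

Proposition \ref{prop:round} now gives a set $S$ of size $n_q$ such that
\[
D_S(\ell)=\frac{\kappa}{\sqrt q}\sum_{w\in\ell}F_q(w)
+O\big(\epsilon^{1/4}+q^{-1/6}\big)
\]
for every line $\ell$. Thus $D_S$ is an $O(\epsilon^{1/4})$-copy of $Y$ for
large $q$. For small enough $\epsilon$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arcs}]
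The upper bound follows from \eqref{eq:barlotti}. For the lower bound, it
suffices by compactness to treat a sequence $r=r(q)$ with $r/q\to\alpha$. Fix
$\epsilon>0$. We show that $m_r(2,q)\ge rq-2\epsilon q^{3/2}-1$ for large $q$.
We may assume that $r>2\epsilon\sqrt q$.

Let $Y$ have mean zero and take values in
$\{\epsilon,-\alpha(1-\alpha)/\epsilon\}$. Its variance is $\alpha(1-\alpha)$.
Apply Theorem \ref{thm:law} with
\[
n_q=\Big\lfloor\frac{(r-2\epsilon\sqrt q)N}{q+1}\Big\rfloor
\ge rq-2\epsilon q^{3/2}-1 .
\]
For large $q$, every line $\ell$ satisfies
\[
|S_q\cap\ell|\le r-2\epsilon\sqrt q+(\epsilon+o(1))\sqrt q\le r .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:codes}]
Put $\Delta=\max_{1\le r\le q}\delta_r(q)$, so that $\Delta=o(\sqrt q)$. First
let $1\le d\le q^2$, and set
\[
r=\min\Big(\Big\lceil\frac{d+\Delta q}{q-1}\Big\rceil,\;q+1\Big)
\le\frac dq+O(\Delta+1).
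\]
If $r\le q$, then $m_r(2,q)\ge(r-\Delta)q\ge d+r$. If $r=q+1$, then
$m_r(2,q)=N\ge d+r$. In either case there is a $(d+r,r)$-arc. Use its points
as the columns of a generator matrix. Every line misses at least $d$ of them,
so the code has dimension $3$ and minimum distance at least $d$. Its length is
at most $g_q(d)+O(\Delta+1)$.

Appending all $N$ points of the plane raises the length by $N$ and the minimum
distance by $q^2$. Since $g_q(d+q^2)=g_q(d)+N$, the same bound holds for all
$d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
The necessity in (1) follows from \eqref{eq:moments}, because bounded second
moments give uniform integrability. Conversely, let $Y$ have mean zero and
variance at most $\alpha(1-\alpha)$. Its conditional expectations on finite
partitions approximate it by bounded variables with the same two properties.
With an arbitrarily small probability, replace such a variable by $\pm M$ with
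a fair sign, where $M$ is chosen to make the variance exactly
$\alpha(1-\alpha)$. Theorem \ref{thm:law} applies to the result, and a
diagonal choice proves (1).

For the necessity in (2), average the nonnegative function
$(D_{S_q}+a+o(1))(b+o(1)-D_{S_q})$ and use \eqref{eq:moments}. For the
sufficiency, apply Theorem \ref{thm:law} to the variable with mean zero and
values $b$ and $-\alpha(1-\alpha)/b$.
\end{proof}

\section{Concluding remarks}

An arc of small deficiency must have some lines with very few points compared
to the average. Suppose that $S$ has density $\alpha$ and that no line exceeds
the average by more than $\delta$. The argument just given shows that some
line falls below the average by at least $\alpha(1-\alpha)q/\delta$. The arcs
of Denniston and those obtained from conics are extreme examples, since some
lines miss them almost entirely. Corollary \ref{cor:all} shows that this
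trade-off is asymptotically exact whenever $\delta$ is a fixed multiple of
$\sqrt q$, however small.

Our construction spends its freedom quickly. Each form in \eqref{eq:linked}
imposes a separate condition in Lemma \ref{lem:choice}, and the number of
forms grows very rapidly with $1/\epsilon$. We have not been able to prove
$\delta_r(q)\ll q^{1/2-c}$ uniformly in $r$ for any $c>0$. The restriction to
odd $q$ comes from completing the square in Lemma \ref{lem:parabola}, and we
have not proved the analogue of Theorem \ref{thm:law} for even $q$.

\end{document}
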